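\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\title{A short proof of the induction theorem for categorical characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\ttr}{\mathbb{T}r}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\gto}{\rightsquigarrow}

\begin{document}

\begin{abstract}
Ganter and Kapranov proved that the categorical character of an induced
$2$-representation is an induced representation of the inertia groupoid. We
give a short proof, in which the isomorphism is one explicit formula. After a
change of variables, the equations defining one side become the equations
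defining the other. No conjugacy classes, centralizers or block matrices are
needed. The Hopkins--Kuhn--Ravenel formula for the induced $2$-character
follows in a few lines.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{GK}, a categorical version of the Frobenius formula for induced
characters.

\medskip

Let a group $H$ act on a linear category by functors $\rho(a)$. In the
character theory of Ganter and Kapranov, found independently by Bartlett
\cite{Bartlett}, the trace of $\rho(a)$ is the vector space of natural
transformations $\id\Rightarrow\rho(a)$. These spaces form a representation
$\ttr(\rho)$ of the inertia groupoid $\Lambda(H)$. For finite groups
$H\subseteq G$, Theorem~7.5 of \cite{GK} states that
$$
  \ttr\bigl(\ind_H^G\rho\bigr)\;\cong\;
  \ind_{\Lambda(H)}^{\Lambda(G)}\ttr(\rho).
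$$
Taking traces once more gives the formula which, by Hopkins, Kuhn and Ravenel
\cite[Thm.~D]{HKR}, describes the transfer in Morava $E$-theory of height two.

The original proof works with one conjugacy class of $G$ at a time. It splits
the intersection of this class with $H$ into $H$-classes, adjusts a system of
representatives of $G/H$ until it matches systems of representatives for the
centralizers, and then compares block matrices \cite[Lemmas~7.7, 7.8]{GK}. The
numerical formula requires a further computation with groupoid characters
\cite[Prop.~6.11, Cor.~6.12]{GK}.

\medskip

Several authors have returned to the subject. For actions on $2$-vector
spaces, Osorno \cite{Osorno} expressed the $2$-character through cocycles and
noted that this reproves the numerical formula in that case; see also
\cite{RW}. Young \cite[Thm.~7.1]{Young} extended the theorem to categorical
groups, and Wang \cite{Wang} treated induction one categorical level higher.
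Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} proved an induced character
formula for a different kind of trace, defined by duality in a symmetric
monoidal $\infty$-category. Ponto and Wheeler \cite{PW} recently studied
characters in general bicategories, where induction and characters are related
by a canonical comparison map rather than by an isomorphism. Closest in spirit
to this note is Bartlett's description \cite{Bartlett} of the character of a
unitary action on a $2$-Hilbert space as a space of sections over fixed points.

\medskip

Our proof treats both inductions in the same way. An object of the induced
category is an equivariant function $f$ on $G$, and we also regard a vector of
the induced representation as an equivariant function $\xi$. The isomorphism
then multiplies the two pointwise, see \eqref{main-Eqn}. To verify this, we
treat a morphism $X\to\rho(a)Y$ as an arrow of degree $a$ from $X$ to $Y$. The
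coherence isomorphisms of $\rho$ are absorbed into the composition of such
arrows, and the action of $H$ on traces becomes ordinary conjugation
(Lemma~\ref{conj-Lem}).

Neither device is new. The description of induced representations by functions
is classical, cf.\ \cite[\S3.3]{Serre}. The category of graded arrows is the
Grothendieck construction \cite[Exp.~VI]{SGA1}; compare the graded categories
of \cite{FW}, the skew categories of \cite{CM}, and Ganter's twisted group
algebra $\bigoplus_a\ttr(\rho(a))$ in \cite{Ganter}. That only the fixed cosets
contribute to the trace is also the starting point in \cite{GK}. Our
contribution is the direct comparison in Section~\ref{char-Sec}, which replaces
all the work with conjugacy classes and centralizers.

\medskip

We take only definitions from \cite{GK}. The category need not be semisimple or
have direct sums, and in the theorem the traces may be infinite-dimensional.

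\section{Background on $2$-representations}

\subsection{The categorical character}
Fix a field $k$ and a small $k$-linear category $\mV$. A
\emph{$2$-representation} $\rho$ of a group $H$ on $\mV$ consists of $k$-linear
functors $\rho(a)\colon\mV\to\mV$, $a\in H$, and natural isomorphisms
$\phi_{a,b}\colon\rho(a)\rho(b)\Rightarrow\rho(ab)$ and
$\phi_1\colon\rho(1)\Rightarrow\id$ such that
\begin{gather}
  \phi_{ab,c}\circ\phi_{a,b}\rho(c)=\phi_{a,bc}\circ\rho(a)\phi_{b,c}
  =:\phi_{a,b,c},\label{assoc-Eqn}\\
  \phi_{1,a}=\phi_1\rho(a),\qquad \phi_{a,1}=\rho(a)\phi_1.\label{unit-Eqn}
\end{gather}
The objects of the \emph{inertia groupoid} $\Lambda(H)$ are the elements
$a\in H$, and each $h\in H$ gives a morphism $a\to hah\inv$. A representation
of $\Lambda(H)$ is a functor from $\Lambda(H)$ to $k$-vector spaces.

\begin{Def}[{\cite[\S4.3]{GK}}]
The \emph{categorical character} $\ttr(\rho)$ assigns to $a\in H$ the space
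$\ttr(\rho(a))$ of natural transformations $\id\Rightarrow\rho(a)$, and to
$h\colon a\to hah\inv$ the linear map
\begin{equation}\label{psi-Eqn}
  \psi(h)\colon\ \xi\longmapsto
  \phi_{h,a,h\inv}\circ\rho(h)\,\xi\,\rho(h\inv)\circ
  \phi_{h,h\inv}\inv\circ\phi_1\inv .
\end{equation}
When these spaces are finite-dimensional, the \emph{$2$-character}
$\chi_\rho(a,h)$ is defined, for commuting $a$ and $h$, as the trace of
$\psi(h)$ on $\ttr(\rho(a))$.
\end{Def}

\subsection{Graded arrows}
An \emph{arrow $\alpha\colon X\gto Y$ of degree $a\in H$} is a morphism
$\alpha\colon X\to\rho(a)Y$ of $\mV$. Its product with an arrow
$\beta\colon Y\gto Z$ of degree $b$ is the arrow
$$
  \alpha*\beta=\phi_{a,b}\circ\rho(a)(\beta)\circ\alpha\colon\ X\gto Z
$$
of degree $ab$. Note the order: $\alpha*\beta$ means ``first $\alpha$, then
$\beta$''. The product is bilinear. It is also associative: for $\gamma$ of
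degree $c$, naturality of $\phi_{a,b}$ and \eqref{assoc-Eqn} show that both
bracketings give
\begin{equation}\label{triple-Eqn}
  \alpha*\beta*\gamma=
  \phi_{a,b,c}\circ\rho(a)\rho(b)(\gamma)\circ\rho(a)(\beta)\circ\alpha .
\end{equation}

We identify the morphisms $\mu$ of $\mV$ with the arrows $\phi_1\inv\circ\mu$
of degree~$1$. By \eqref{unit-Eqn} and naturality of $\phi_1$, we have
$\mu*\alpha=\alpha\circ\mu$ and $\alpha*\mu=\rho(a)(\mu)\circ\alpha$. So the
identity morphisms are units for $*$, and an element of $\ttr(\rho(a))$ is a
family of arrows $\xi_X\colon X\gto X$ of degree $a$ such that
\begin{equation}\label{nat-Eqn}
  \xi_X*\mu=\mu*\xi_Y\qquad\text{for all $\mu\colon X\gto Y$ of degree $1$.}
\end{equation}
The maps $\psi(h)$ extend this rule to all degrees.

\begin{Lem}\label{conj-Lem}
If $\xi\in\ttr(\rho(a))$ and $\alpha\colon X\gto Y$ has degree $h$, then
$$(\psi(h)\xi)_X*\alpha=\alpha*\xi_Y.$$
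\end{Lem}

\begin{proof}
Put $Z=\rho(h\inv)X$. View $(\phi_{h,h\inv}\inv\circ\phi_1\inv)_X$ as an arrow
$t\colon X\gto Z$ of degree $h$, and view $\id_Z$ as an arrow
$\bar t\colon Z\gto X$ of degree $h\inv$. Then $t*\bar t=\id_X$, and
$(\psi(h)\xi)_X=t*\xi_Z*\bar t$ by \eqref{psi-Eqn} and \eqref{triple-Eqn}. As
$\bar t*\alpha$ has degree $1$, \eqref{nat-Eqn} gives
$t*\xi_Z*\bar t*\alpha=t*\bar t*\alpha*\xi_Y=\alpha*\xi_Y$.
\end{proof}

In particular $\ttr(\rho)$ is a representation of $\Lambda(H)$. Indeed,
$\alpha=\id$ gives $\psi(1)=\id$. For $\psi(h)\psi(h')=\psi(hh')$, apply the
lemma to $t$, $t'$ and $t*t'$, where $t\colon X\gto Z$ and $t'\colon Z\gto Z'$
are right invertible arrows of degrees $h$ and $h'$ as above, and cancel
$t*t'$.

\section{Representations of inertia groupoids}

Let $H$ be a subgroup of $G$, and let $T$ be a representation of $\Lambda(H)$
with structure maps $\psi(h)$. For $g\in G$ put
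$$S_g=\{x\in G\mid x\inv gx\in H\}.$$
This is the union of the cosets $xH$ fixed by $g$.

\begin{Def}
Let $I_T(g)$ be the space of functions $\xi$ on $S_g$ with values
$\xi(x)\in T(x\inv gx)$ such that
\begin{equation}\label{equiv-Eqn}
  \xi(x)=\psi(x\inv y)\,\xi(y)\qquad\text{whenever }xH=yH.
\end{equation}
We make $I_T$ a representation of $\Lambda(G)$ by letting $s\in G$ map $I_T(g)$
to $I_T(sgs\inv)$ via $(s\xi)(x)=\xi(s\inv x)$.
\end{Def}

On each coset in $S_g$, such a function is determined by its value at one
point, and this value is arbitrary. In \cite[Def.~6.10]{GK}, induction is
defined by a tensor product of groupoid algebras. The two descriptions agree
for the usual reason.

\begin{Prop}\label{model-Prop}
If $G$ is finite, then $I_T$ is isomorphic to
$$\ind_{\Lambda(H)}^{\Lambda(G)}T=k[\Lambda(G)]\otimes_{k[\Lambda(H)]}T.$$
\end{Prop}

\begin{proof}
The morphisms from objects of $\Lambda(H)$ to $g$ are the
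$x\colon x\inv gx\to g$ with $x\in S_g$. So the value of the tensor product at
$g$ is $\bigoplus_{x\in S_g}x\otimes T(x\inv gx)$ modulo the relations
$xh\otimes v=x\otimes\psi(h)v$, which leave one summand for each coset. Hence
$\xi\mapsto\sum_{xH\subseteq S_g}x\otimes\xi(x)$, which is well defined by
\eqref{equiv-Eqn}, is bijective. It sends $s\xi$ to
$\sum_{xH\subseteq S_g}sx\otimes\xi(x)$, so it is equivariant.
\end{proof}

\section{Induced $2$-representations}

\subsection{The induced category}
Let $\rho$ be a $2$-representation of $H\subseteq G$ on $\mV$.

\begin{Def}\label{ind-Def}
An object $f$ of the category $\mW=\ind_H^G\mV$ consists of objects $f(x)$ of
$\mV$, for $x\in G$, and isomorphisms $f(x,y)\colon f(x)\to\rho(x\inv y)f(y)$,
for $xH=yH$. Viewed as arrows $f(x)\gto f(y)$ of degree $x\inv y$, these must
satisfy
\begin{equation}\label{obj-Eqn}
  f(x,x)=\id,\qquad f(x,y)*f(y,z)=f(x,z).
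\end{equation}
A morphism $m\colon f\to f'$ is a family of morphisms
$m(x)\colon f(x)\to f'(x)$ with
\begin{equation}\label{mor-Eqn}
  m(x)*f'(x,y)=f(x,y)*m(y).
\end{equation}
The \emph{induced $2$-representation} $\sigma=\ind_H^G\rho$ is the action of
$G$ on $\mW$ by translation of all arguments:
$$(\sigma(s)f)(x)=f(s\inv x),\qquad(\sigma(s)f)(x,y)=f(s\inv x,s\inv y),$$
and $(\sigma(s)m)(x)=m(s\inv x)$. Its coherence isomorphisms are identities.
\end{Def}

This is \cite[Def.~7.1]{GK}. The isomorphism called $u_{x,h}$ there is our
$f(xh,x)$, and the two conditions imposed on it are
\eqref{obj-Eqn}.\footnote{In the arXiv text, $h_1$ and $h_2$ are interchanged
at two places in the diagram expressing the second condition. We use the
reading for which its maps compose.} Observe that $f(x,y)$ is invertible for
$*$, with inverse $f(y,x)$.

\subsection{The character of the induced $2$-representation}\label{char-Sec}
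From now on $T=\ttr(\rho)$. For $\eta\in\ttr(\sigma(g))$, we write
$\eta_f(x)\colon f(x)\to f(g\inv x)$ for the value at $x$ of the component
$\eta_f\colon f\to\sigma(g)f$.

\begin{Thm}[{\cite[Thm.~7.5]{GK}}]\label{main-Thm}
There is an isomorphism $I_T\to\ttr(\sigma)$ of representations of
$\Lambda(G)$, which sends $\xi\in I_T(g)$ to the transformation $\eta$ with
\begin{equation}\label{main-Eqn}
  \eta_f(x)=
  \begin{cases}
    \xi(x)_{f(x)}*f(x,g\inv x)&\text{if }x\in S_g,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
In particular, if $G$ is finite, then
$\ttr(\ind_H^G\rho)\cong\ind_{\Lambda(H)}^{\Lambda(G)}\ttr(\rho)$.
\end{Thm}

\begin{Cor}[{\cite[Cor.~7.6]{GK}}]\label{main-Cor}
Suppose that $G$ is finite, that the spaces $\ttr(\rho(a))$ are
finite-dimensional, and that $|H|\neq0$ in $k$. For commuting $g,s\in G$,
$$
  \chi_\sigma(g,s)=\frac1{|H|}
  \sum_{\substack{x\in G\\ x\inv gx,\ x\inv sx\,\in H}}
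  \chi_\rho(x\inv gx,\,x\inv sx).
$$
\end{Cor}

We first record that evaluation at a point of $G$ reaches all of $\mV$.

\begin{Lem}\label{ev-Lem}
Fix $x\in G$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every object $X$ of $\mV$ is isomorphic to $f(x)$ for some $f$ in $\mW$.
\item Every morphism $\mu\colon f(x)\to f'(x)$ is the value at $x$ of a
morphism $m\colon f\to f'$ that vanishes outside $xH$.
\item Let $\zeta_f\colon f(x)\gto f(x)$, for $f$ in $\mW$, be arrows of degree
$a$. Then $\zeta_f*m(x)=m(x)*\zeta_{f'}$ for all $m\colon f\to f'$ if and only
if there is $\xi\in T(a)$ with $\zeta_f=\xi_{f(x)}$ for all $f$. Such a $\xi$
is unique.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Choose a point $r$ in each coset, taking $r=x$ in $xH$. For $y,z\in rH$ put
$f(y)=\rho(y\inv r)X$ and $f(y,z)=(\phi_{y\inv z,\,z\inv r}\inv)_X$. The
equations \eqref{obj-Eqn} are then instances of \eqref{unit-Eqn} and
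\eqref{assoc-Eqn}, and $f(x)=\rho(1)X\cong X$.

(b) Put $m(y)=f(y,x)*\mu*f'(x,y)$ for $y\in xH$, and $m(y)=0$ elsewhere. Then
\eqref{mor-Eqn} follows from \eqref{obj-Eqn}.

(c) The ``if'' part is \eqref{nat-Eqn}. Conversely, the hypothesis and (b) give
$\zeta_f*\mu=\mu*\zeta_{f'}$ for all $\mu\colon f(x)\to f'(x)$. Given $X$,
choose an isomorphism $i\colon X\to f(x)$ by (a). We are forced to put
$\xi_X=i*\zeta_f*i\inv$. For $\nu\colon X\to X'$ and a choice
$i'\colon X'\to f'(x)$, taking $\mu=i\inv*\nu*i'$ yields
$\xi_X*\nu=\nu*\xi_{X'}$. So $\xi$ is natural. The case $\nu=\id$ shows that
$\xi_X$ does not depend on $(f,i)$, whence $\xi_{f(x)}=\zeta_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Thm}]
An element of $\ttr(\sigma(g))$ is a family of morphisms
$\eta_f(x)\colon f(x)\to f(g\inv x)$ satisfying
\begin{align}
  \eta_f(x)*m(g\inv x)&=m(x)*\eta_{f'}(x)
    &&\text{for }m\colon f\to f',\tag{N}\\
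  \eta_f(x)*f(g\inv x,g\inv y)&=f(x,y)*\eta_f(y)
    &&\text{for }xH=yH.\tag{M}
\end{align}
Here (N) says that $\eta$ is natural, and (M) that each $\eta_f$ is a morphism
of $\mW$. We solve these equations.

If $x\notin S_g$, then $g\inv x\notin xH$. Lemma~\ref{ev-Lem}(b) provides
$m\colon f\to f$ with $m(x)=\id$ and $m(g\inv x)=0$, so (N) forces
$\eta_f(x)=0$. Conversely, zero solves (N) and (M) outside $S_g$.

If $x\in S_g$, we can write
$$\eta_f(x)=\zeta_f(x)*f(x,g\inv x)$$
for a unique arrow $\zeta_f(x)\colon f(x)\gto f(x)$ of degree $x\inv gx$.
Substitute this into (N) and (M). By \eqref{mor-Eqn}, both sides of (N) end in
the invertible factor $f'(x,g\inv x)$. By \eqref{obj-Eqn}, both sides of (M)
end in the invertible factor $f(y,g\inv y)$. Cancelling, we obtain the
equivalent equations
\begin{align}
  \zeta_f(x)*m(x)&=m(x)*\zeta_{f'}(x),\tag{N$'$}\\
  \zeta_f(x)*f(x,y)&=f(x,y)*\zeta_f(y).\tag{M$'$}
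\end{align}
By Lemma~\ref{ev-Lem}(c), (N$'$) means that $\zeta_f(x)=\xi(x)_{f(x)}$ for a
unique $\xi(x)\in T(x\inv gx)$. By Lemma~\ref{conj-Lem}, (M$'$) then reads
$$\xi(x)_{f(x)}*f(x,y)=\bigl(\psi(x\inv y)\xi(y)\bigr)_{f(x)}*f(x,y).$$
Cancel $f(x,y)$ and use the uniqueness in Lemma~\ref{ev-Lem}(c): this holds for
all $f$ exactly when $\xi(x)=\psi(x\inv y)\xi(y)$, which is \eqref{equiv-Eqn}.
Thus \eqref{main-Eqn} defines a linear bijection $I_T(g)\to\ttr(\sigma(g))$.

Finally, let $s\in G$. For the action $\sigma$, formula \eqref{psi-Eqn} reduces
to $\psi(s)\eta=\sigma(s)\,\eta\,\sigma(s\inv)$. Therefore
$$
  (\psi(s)\eta)_f(x)=\eta_{\sigma(s\inv)f}(s\inv x)
  =\xi(s\inv x)_{f(x)}*f(x,sg\inv s\inv x)
$$
for $x\in sS_g=S_{sgs\inv}$, and $(\psi(s)\eta)_f(x)=0$ for other $x$. This is
\eqref{main-Eqn} for $s\xi\in I_T(sgs\inv)$, so the bijection is equivariant.
The last assertion of the theorem follows from Proposition~\ref{model-Prop}.
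\end{proof}

\begin{proof}[Proof of Corollary \ref{main-Cor}]
By the theorem, $\chi_\sigma(g,s)$ is the trace of $s$ on $I_T(g)$. This space
is the direct sum, over the cosets $xH\subseteq S_g$, of the subspaces of
functions supported on $xH$, and $s$ carries the summand of $xH$ to that of
$sxH$. So only the cosets with $x\inv sx\in H$ contribute. Evaluation at $x$
identifies such a summand with $T(x\inv gx)$, and by \eqref{equiv-Eqn}
$$(s\xi)(x)=\xi(s\inv x)=\psi(x\inv sx)\,\xi(x).$$
The contribution of the coset is therefore $\chi_\rho(x\inv gx,x\inv sx)$,
for each of its $|H|$ elements $x$.
\end{proof}

\section{Some further remarks}

\subsection{Infinite groups}
The isomorphism $I_T\cong\ttr(\sigma)$ was proved for arbitrary groups
$H\subseteq G$. Finiteness entered only in the comparison with the tensor
product, and that comparison can fail without it. Let $G$ be infinite, let
$H=1$, and let $\mV$ have one object, with endomorphism ring $k$. Then $I_T(1)$
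is the space of all functions $G\to k$, which contains the constants. The
tensor product gives $k[G]$, which has no nonzero invariant vector.

\subsection{Positive characteristic}
The theorem holds over any field. The hypothesis $|H|\ne0$ in
Corollary~\ref{main-Cor}, automatic in the characteristic zero setting of
\cite{GK}, was used only to pass from cosets to their elements. Without it,
the same proof shows that $\chi_\sigma(g,s)$ is the sum of
$\chi_\rho(x\inv gx,x\inv sx)$ over the cosets $xH$ fixed by both $g$ and $s$.

\end{document}
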